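# Phase equilibria of polydisperse hydrocarbons: an exact moment method and the number of coexisting phases

Claude

*Autonomous unpublished manuscript*

## Abstract

We study discrete and continuous mixtures described by the Soave–Redlich–Kwong (SRK) and Peng–Robinson (PR) equations of state. We recast the moment method as a convex minimization over distributions of two variables. The resulting scheme conserves every species and converges to the global minimum of the Gibbs free energy, with an explicit error bound independent of the number of species. We then count the phases of a homologous series, in which the square root of the attraction is proportional to the covolume. Below a sharp size ratio, about 4.38 for SRK and 4.07 for PR, no distribution gives more than two phases. For size ratio $B$, the largest possible number of phases is of order $\sqrt B$.

## 1 Introduction

In this paper we ask how many phases a mixture of hydrocarbons can form, and approach the question through an exact version of the moment method [1]. That method describes a phase by a few moments of its density distribution. Speranza, Dipatti and Terenzi [2] applied it to the SRK and PR equations [3] and found close agreement with a commercial code for 24 species. Their scheme imposes the lever rule only on moments, and its adaptive correction [4] gives the exact solution only if it converges. They saw no more than two phases, and asked whether the cause lay in the equations or in the mixture.

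Other treatments have different limitations. Reduced equations [5] are exact but are solved by local iteration. Michelsen's convex formulation [6] holds the fugacity coefficients fixed. Interval and duality methods [7] are global but need a non-convex search. Convex envelopes and supporting planes [8] must cover a space whose dimension grows with the number of species. We obtain a single convex problem, with an explicit kernel in two variables, that is exactly equivalent to the phase equilibrium problem.

Three-phase coexistence is known for cubic equations of state [9] and for polydisperse van der Waals fluids [10]. For polymer solutions, Tompa and Šolc found tricritical chain-length ratios and higher critical points [11]. These results concern particular mixtures or the neighbourhood of critical points. Gibbs' rule gives no bound for a continuous mixture, and Sollich [12] lists as open the prediction of the maximum number of phases from the free energy. For homologous series we find the exact threshold for a third phase, and determine the maximum up to constant factors. We know of no earlier results of this kind that hold for all parent distributions.

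Our convex problem has the form of nonparametric maximum likelihood. We borrow its optimality condition from Lindsay [13], and the multiplicative iteration and its analysis from [14]. Polyanskiy and Wu [15] used complex analysis to count the atoms of such estimators, and we adapt that idea. We also use classical facts on Chebyshev systems and Gauss quadrature [16].

## 2 Polydisperse hydrocarbons

Energies are measured in units of $k_BT$, and the pressure $P$ is positive. Species $k$ has covolume $b_k$ and attraction parameter $d_k^2$. As in [2], the cross attraction is $d_jd_k$. The set of species is finite or compact, with $b$ and $d$ positive and continuous. We put

$$B=\max b/\min b,\qquad \delta=\max(d/b).$$

Let $\langle\cdot\rangle$ be the average over the parent, and let $\rho(k)$ be the density of species $k$ in a phase, divided by its mole fraction in the parent. The moments are $\rho_0=\langle\rho\rangle$, $\rho_1=\langle b\rho\rangle<1$ and $\rho_2=\langle d\rho\rangle$. Both equations of state read

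$$P=\frac{\rho_0}{1-\rho_1}-\frac{\rho_2^2}{\Delta(\rho_1)},\qquad \Delta(x)=1+\sigma x-(\sigma-1)x^2,$$

with $\sigma=1$ for SRK and $\sigma=2$ for PR. Set $L(\theta)=\int_0^\theta dx/\Delta(x)$ and $g(\theta)=\theta/L(\theta)$. Up to a conserved linear term, the free energy density is

$$f[\rho]=\langle\rho(\ln\rho-1)\rangle-\rho_0\ln(1-\rho_1)-\rho_2^2/g(\rho_1).$$

A *split* is a finite list of phases $\rho^a$ with volumes $v_a$ per parent molecule, obeying the lever rule $\sum_av_a\rho^a(k)=1$ for every $k$. Its Gibbs free energy is $G=\sum_av_a(f[\rho^a]+P)$. The infimum over all splits is $G_{\rm eq}$.

### 2.1 Truncatable systems

The excess free energy depends on three moments only. We shall also use the concavity of $g$. The tangent to $g$ at $\theta$ takes, at $0$ and $1$, the values

$$\lambda=g-\theta g'=\frac{\theta^2}{\Delta L^2},\qquad \kappa=g+(1-\theta)g'.$$

Differentiation gives

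$$-\frac{\theta^2g''}{\lambda}=\frac{\theta\lambda'}{\lambda}=\frac1\Delta\Big(2+\sigma\theta-\frac{2\theta}{L}\Big).\tag{1}$$

Since $\Delta(x)<(1+\sigma x/2)^2$ for $x>0$, we have $L>2\theta/(2+\sigma\theta)$. Hence $g$ is strictly concave on $[0,1]$. There we also have $1\le g\le2$ and $\lambda,\kappa\ge1$. From $1/g=\int_0^1dx/\Delta(x\theta)$ and $0<(1/\Delta)''\le10$ we get $-g''\le g^2(1/g)''\le14$.

A *label* is a point $\omega=(s,\theta)$ of $\Omega=[0,\delta]\times[0,1]$. Define

$$W(\omega)=P+s^2\lambda(\theta),\qquad K_k(\omega)=\frac{\exp\{2sd_k-[P+s^2\kappa(\theta)]b_k\}}{W(\omega)}.$$

For any phase and any label, put $m=(1-\rho_1)W(\omega)$. Expanding the logarithm gives the identity

$$f[\rho]+P=\Big\langle\rho\ln\frac{\rho}{mK(\omega)}\Big\rangle-\rho_0+m-e(\rho,\omega),\tag{2}$$

where

$$e=g(\rho_1)\Big(s-\frac{\rho_2}{g(\rho_1)}\Big)^2+s^2\big[(1-\rho_1)\lambda(\theta)+\rho_1\kappa(\theta)-g(\rho_1)\big].$$

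The first term is the usual completion of a square. The bracket is the gap between $g$ and its tangent at $\theta$. Thus $e\ge0$, with equality only at $\omega=(\rho_2/g(\rho_1),\rho_1)$. We call this point the *own label* of the phase.

## 3 The moment method

For a probability measure $\pi$ on $\Omega$ define

$$Y_k=\int K_k\,d\pi,\qquad Q(\pi)=-\langle\ln Y\rangle,\qquad D_\pi(\omega)=\langle K(\omega)/Y\rangle.$$

The functional $Q$ is convex and weakly continuous, so it has a minimum. Differentiating towards a point mass shows that a minimizer has $D_\pi\le1$. Since $\int D_\pi\,d\pi=1$, equality holds on its support.

If $\pi$ has weights $\pi_a$ at finitely many points $\omega_a$, set

$$N_a(k)=\frac{\pi_aK_k(\omega_a)}{Y_k},\qquad v_a=\frac{\pi_a}{W(\omega_a)}+\langle bN_a\rangle,\qquad \rho^a=\frac{N_a}{v_a}.\tag{3}$$

Since $\sum_aN_a(k)=1$, this is a split. Call its Gibbs free energy $G(\pi)$.

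**Theorem 1.** *For either equation of state and any parent:*

*(a) $G_{\rm eq}=\min Q$.*

*(b) Every finitely supported $\pi$ satisfies $Q(\pi)-\ln\max D_\pi\le G_{\rm eq}\le G(\pi)\le Q(\pi)$.*

*(c) Start from equal weights on the uniform grid of $(n+1)^2$ points in $\Omega$, and iterate $\pi_a\leftarrow\pi_aD_\pi(\omega_a)$. After $t\ge1$ steps,*

$$0\le G(\pi^t)-G_{\rm eq}\le\frac{3\delta^2(\langle b\rangle+1/P)}{n^2}+\frac{2\ln(n+1)}{t}.$$

*Proof.* In the split (3), $v_am_a=\pi_a$. Inserting this in (2) and dropping $e$ gives $G(\pi)\le Q(\pi)$.

Conversely, take any split and any labels $\omega_a$. Put $\pi_a=v_am_a$ and $|\pi|=\sum_a\pi_a$. By (2), the log-sum inequality and $|\pi|-1\ge\ln|\pi|$,

$$G+\sum_av_ae(\rho^a,\omega_a)\ge-\Big\langle\ln\sum_a\pi_aK(\omega_a)\Big\rangle-1+|\pi|\ge Q(\pi/|\pi|).\tag{4}$$

Choosing own labels gives (a), because finitely supported measures are dense. For a minimizer $\pi^*$, Jensen's inequality gives $Q(\pi)-Q(\pi^*)\le\ln\int D_\pi\,d\pi^*$. This proves (b).

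For (c), take a split of the form (3) with $G$ arbitrarily close to $G_{\rm eq}$. Its volume is at most $\langle b\rangle+1/P$. Give each phase the grid label nearest to its own label. The bounds on $g$ and $g''$ give $e\le(2+7)\delta^2/4n^2$. By (4), the minimum of $Q$ on the grid exceeds $G_{\rm eq}$ by at most the first term.

Now let $\pi^*$ minimize $Q$ on the grid, and write $D_a=D_{\pi^t}(\omega_a)$. Jensen's inequality gives

$$Q(\pi^t)-Q(\pi^{t+1})\ge\sum_a\pi_a^tD_a\ln D_a\ge0,\qquad \sum_a\pi_a^*\ln D_a\ge Q(\pi^t)-Q(\pi^*).$$

The second inequality uses $D_{\pi^*}=1$ on the support of $\pi^*$. Its left side is the decrease, in one step, of the relative entropy $\sum_a\pi_a^*\ln(\pi_a^*/\pi_a^t)$. This entropy is nonnegative and starts at no more than $2\ln(n+1)$. Summing over the steps gives the second term. ∎

The iteration needs no initial guess and no assumed number of phases. Each step costs $O(n^2)$ operations per species.

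The same kernel describes global stability. For fugacities $z(k)>0$, the tangent plane distance is $\mathcal T[\rho]=f[\rho]+P-\langle\rho\ln z\rangle$. Put $D(\omega)=\langle zK(\omega)\rangle$.

**Lemma 2.** *We have $\mathcal T\ge0$ for all phases if and only if $D\le1$ on $\Omega$, and it suffices to check own labels. In that case the phases with $\mathcal T=0$ correspond one to one, through their own labels, to the points where $D=1$.*

*Proof.* By (2),

$$\mathcal T=\Big\langle\rho\ln\frac{\rho}{mzK}-\rho+mzK\Big\rangle+m(1-D)-e.$$

The average is nonnegative and vanishes only for $\rho=mzK$. At the own label $e=0$. So $D\le1$ implies $\mathcal T\ge0$, with equality only if $D=1$ and $\rho=mzK$.

Conversely, for any $\omega$ there is exactly one phase with $\rho=mzK(\omega)$. It is fixed by $\rho_1/(1-\rho_1)=W\langle bzK\rangle$, and it has $\mathcal T=m(1-D)-e$. Hence $\mathcal T\ge0$ forces $D\le1$. If $D=1$, it also forces $e=0$. ∎

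We call the points where $D=1$ *contacts*. With $z=1/Y$ for a minimizer of $Q$, every split has $G-G_{\rm eq}=\sum_av_a\mathcal T[\rho^a]$. Thus the phases of an equilibrium split are contacts. Conversely, any mixture of contact phases is an equilibrium split of its own parent.

For moderate size ratios one variable can be eliminated. The range below includes methane to $n$-C15, for which $B\approx12$.

**Theorem 3.** *Let $B\le90$ for SRK or $B\le19$ for PR, with arbitrary $d_k$. For each $s>0$, the function $D(s,\theta)$ has a single stationary point in $0<\theta<1$, which is its maximum. The stability test is therefore a search over $s$ alone. Moreover, every parent, even a continuous one, separates into finitely many phases.*

*Proof.* Put $R=\theta/(1-\theta)$, and let bars denote averages with weight $zK$. Since $\kappa'=-\lambda'/R$,

$$\partial_\theta\ln D=(s^2\lambda'/R)\,(\bar b-R/W).$$

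The last factor is positive at $\theta=0$ and tends to $-\infty$ as $\theta\to1$. At a zero, its derivative in $\theta$ is

$$\frac{R'}{W}\left[\frac{\overline{b^2}}{\bar b^{\,2}}\;\theta(1-\theta)\frac{s^2\lambda'}{W}-1\right].\tag{5}$$

Here $s^2/W<1/\lambda$, and $\overline{b^2}/\bar b^{\,2}\le(B+1)^2/4B$ by Kantorovich's inequality.

Convexity of $1/\Delta$ gives $L\le\theta(1+1/\Delta)/2$. Use this in (1), together with $\Delta\ge1+\theta$ and $\theta(1-\theta)\le1/4$. Then $\theta(1-\theta)\lambda'/\lambda$ is at most

$$\frac{\theta}{4(1+\theta)(2+\theta)}\le\frac1{24}\quad\text{(SRK)},\qquad \frac{\theta(6-2\theta)}{4(1+\theta)(2+\theta)}\le\frac3{16}\quad\text{(PR)}.$$

So (5) is negative for the stated $B$. The zero $\theta(s)$ is therefore unique, and analytic for $s\ge0$. The analytic function $D(s,\theta(s))$ tends to zero as $s\to\infty$, so it equals 1 only finitely often on $[0,\delta]$. ∎

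## 4 Analytical results

We now consider a homologous series, $d_k=\delta b_k$. The reduced attractions $c_k=\delta^2b_k$ lie in $[c_-,c_+]$, with $c_+/c_-=B$. The temperature sets their overall scale.

All own labels lie on the curve $s=\delta L(\theta)$. On it $W=\delta^2(p+w)$, and $K_k$ is $e^{-c_k\tau}/W$ times a factor independent of $\theta$, where

$$p=\frac P{\delta^2},\qquad w=\frac{\theta^2}{\Delta},\qquad \tau=L(1)-L(\theta)-\frac{\theta(1-\theta)}{\Delta}.$$

With $\chi=(2+\sigma\theta)/\Delta^2$ we find

$$d\tau/d\theta=-(1-\theta)\chi,\qquad dw/d\tau=-R,\qquad R=\theta/(1-\theta).$$

We use $\tau$ as the variable. It runs from $0$ at close packing, where $w=1/2$, to $\tau_0=L(1)$ at zero density, where $w=0$.

Absorb the fugacities and the parent into a positive measure $\nu$ on $[c_-,c_+]$. Lemma 2 becomes

$$F(\tau)=p+w(\tau)-\Phi(\tau)\ge0\quad\text{on }[0,\tau_0],\qquad \Phi(\tau)=\int e^{-c\tau}d\nu(c).\tag{6}$$

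The coexisting phases are the zeros of $F$. Conversely, any $p>0$ and $\nu$ obeying (6) are realized by a parent, obtained by mixing the contact phases.

Put $\Psi=-\Phi'$, so that $F'=\Psi-R$. Since $F'$ is negative near $0$ and positive at $\tau_0$, all contacts are interior, and $\Psi=R$ at each of them.

To state the threshold, define $V(\theta)=3\theta-1-\theta(1-\theta)\chi'/\chi$. Explicitly,

$$V_{\rm SRK}=\frac{2[(1+\theta)^3-2]}{(1+\theta)(2+\theta)},\qquad V_{\rm PR}=\frac{3\theta^3+3\theta^2+3\theta-1}{(1+\theta)(1+2\theta-\theta^2)}.$$

The numerators of $V'$ are, respectively, $2(x^4+2x^3+4x+2)$ with $x=1+\theta$, and $6+8\theta+12\theta^2+24\theta^3+6\theta^4$. So $V$ increases from $-1$ to $2$ and has one zero $\theta_c$, which exceeds $1/4$. For $\theta_c<\theta<1$ put

$$r=2V+\frac{\theta(1-\theta)V'}{V},\qquad J=\frac{(2+r)^2}{1+r-V}.$$

The rational function $J$ tends to $\infty$ at $\theta_c$ and to $12$ at $1$, while $J(2/5)<7$. It therefore has an interior minimum. Define $B_*>1$ by

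$$B_*+2+1/B_*=\min J.\tag{7}$$

The minimum lies near $\theta=0.385$ for both equations. It gives $B_*\approx4.38$ for SRK and $B_*\approx4.07$ for PR. These decimals are not used in the proofs.

**Theorem 4.** *If $B<B_*$, no parent in a homologous series has more than two coexisting phases, at any temperature or pressure. If $B>B_*$, some binary mixture with size ratio at most $B$ has at least three, for suitable $c_-$ and $P$.*

**Theorem 5.** *(a) There is an absolute constant $C$ such that no parent in a homologous series has more than $C\sqrt B$ coexisting phases, at any temperature or pressure.*

*(b) Fix any temperature and the series $b_j=jb_1$. There are a pressure and a constant $\gamma>0$ such that, for all large $n$, some parent made from the first $n$ members separates into at least $\gamma\sqrt n$ phases.*

Both existence statements use the following lemma.

**Lemma 6.** *Let $\mathcal E$ be spanned by the functions $\tau^ie^{-c_j\tau}$, $0\le i<n_j$, with distinct real $c_j$ and $\sum n_j=2N+1$. Let $F$ in (6) depend smoothly on parameters in an open set, with parameter derivatives spanning $\mathcal E$. Let $\mu$ be a finite positive measure on $[0,\tau_0]$ whose support has more than $N$ points. If $F$ locally minimizes $\int F\,d\mu$ subject to $F\ge0$, then $F$ has more than $N$ zeros.*

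*Proof.* A nonzero element of $\mathcal E$ has at most $2N$ real zeros, counted with multiplicity [16]. Suppose $F$ has at most $N$ zeros, and add points outside $[0,\tau_0]$ to make $N$. Choose a nonzero $\psi\in\mathcal E$ with double zeros at these points. It has no others, so we may take $\psi\ge0$, and then $\int\psi\,d\mu>0$.

For small $\varepsilon>0$, the variation $-\psi+\varepsilon e^{-c_1\tau}$ has negative integral and is positive near the zeros of $F$. A small step in this direction keeps $F\ge0$ and lowers the integral, a contradiction. ∎

### 4.1 The threshold for a third phase

We prove Theorem 4 by comparing the decay lengths

$$\xi_R=-\frac{R}{dR/d\tau}=\theta(1-\theta)^2\chi,\qquad \xi_\Psi=-\frac{\Psi}{\Psi'}.$$

Direct differentiation gives $d\xi_R/d\tau=V$. Hence $\xi_R$ increases with $\tau$ on the liquid branch $\theta>\theta_c$ and decreases on the gas branch $\theta<\theta_c$.

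Normalize $ce^{-c\tau}d\nu$ to a probability distribution. Its mean is $1/\xi_\Psi$. Let $V_\Psi$ and $V_\Psi r_\Psi$ be the second and third central moments of $c\xi_\Psi$. Then $d\xi_\Psi/d\tau=V_\Psi\ge0$, so $\xi_\Psi-\xi_R$ has at most one zero with $\theta\le\theta_c$.

Suppose $\nu$ is not a single atom. Regard $V_\Psi$ (for all real $\tau$) and $V$ (on the liquid branch) as functions of their decay lengths $\xi$. One more differentiation gives

$$\xi\frac{dV_\Psi}{d\xi}=2V_\Psi-r_\Psi,\qquad \xi\frac{dV}{d\xi}=2V-r<0.\tag{8}$$

**Narrow distributions.** Let $B<B_*$, and suppose $V_\Psi=V$ at some $\xi$. The two-point distribution with the same first three moments as $c\xi_\Psi$ has its atoms within the range of $c\xi_\Psi$ [16]. Their sum is $2+r_\Psi$ and their product is $1+r_\Psi-V$. Thus

$$\frac{(2+r_\Psi)^2}{1+r_\Psi-V}\le B+2+\frac1B<J.$$

The left side increases with $r_\Psi$ for $r_\Psi>2V$, so $r_\Psi<r$. By (8), we obtain:

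(★) If $B<B_*$, then $V_\Psi-V$ has at most one zero in $\xi$, where it passes from negative to positive.

Let $\tau_\Psi(\xi)$ and $\tau_R(\xi)$ be the inverse functions. Their difference has derivative $1/V_\Psi-1/V$, so it has at most two zeros. Including the gas branch, $\xi_\Psi-\xi_R$ has at most three zeros. This also holds for a single atom, since $\xi_\Psi$ is then constant.

Now $d\ln(\Psi/R)/d\tau=1/\xi_R-1/\xi_\Psi$, so $F'$ has at most four zeros. Three contacts would require five. This proves the first statement.

**Sharpness.** Let $\theta_*$ minimize $J$, with corresponding $\tau_*$ and $\xi_*$. Choose two atoms $c_1<c_2$, and their weights, so that at $\tau_*$

$$\Psi=R,\qquad \xi_\Psi=\xi_*,\qquad V_\Psi=V,\qquad r_\Psi=r.$$

By (7), $c_2/c_1=B_*$. Choose $p$ so that $F(\tau_*)=0$. Then $F=O(|\tau-\tau_*|^5)$. We claim that $F\ge0$.

For two atoms, $V_\Psi=(1-c_1\xi)(c_2\xi-1)$ on $1/c_2<\xi<1/c_1$. Raising $c_1$ slightly makes the ratio smaller than $B_*$ and makes $V_\Psi(\xi_*)<V(\xi_*)$. Applying (★) and taking the limit gives $V_\Psi\le V$ for $\xi<\xi_*$.

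By (8), a small rescaling of both atoms can instead make $V_\Psi(\xi_*)>V(\xi_*)$. Follow it by a much smaller increase of $c_1$. Then (★) gives, in the limit, $V_\Psi\ge V$ for $\xi>\xi_*$.

It follows that $\tau_\Psi\le\tau_R$ on their common domain. Since $\tau_\Psi\to\infty$ as $\xi\to1/c_1$, we also have $\xi_R<1/c_1$. Hence $\xi_\Psi\ge\xi_R$ on the liquid branch, and by monotonicity on the gas branch too. So $\Psi/R$ is nondecreasing and equals 1 at $\tau_*$, which proves $F\ge0$. In particular $p=F(\tau_0)+\Phi(\tau_0)>0$.

Now vary the five parameters: $p$, the two atoms and their weights. Their derivatives span a space $\mathcal E$ with $N=2$. No nonzero element of $\mathcal E$ has a fivefold zero, so the map from parameters to $(F,F',\dots,F^{(4)})(\tau_*)$ is locally invertible. Take a small closed ball of parameters on which this map is injective, all parameters are positive, and $c_2/c_1<B$.

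On this ball, minimize the mean of $F$ over $[\tau_*-h,\tau_*+h]$ subject to $F\ge0$. The minimum is $O(h^5)$. The quartic Taylor polynomial of the minimizer then has mean modulus $O(h^5)$, so $F^{(i)}(\tau_*)=O(h^{5-i})$ for $i\le4$. For small $h$ the minimizer is therefore interior to the ball, and Lemma 6 gives at least three contacts. ∎

### 4.2 The upper bound

We prove Theorem 5(a), with $C$ and $\gamma$ denoting absolute positive constants. At most one contact has $\theta\le\theta_c$, since two would give two zeros of $\xi_\Psi-\xi_R$ there. Let $\tau_1<\dots<\tau_N$ be any $N\ge1$ of the other contacts.

**Step 1: contacts near close packing.** Put $y=1-\theta$. The function $\tau(y)$ is analytic for $|y|<\sqrt2$. It satisfies $|\tau|\le C|y|^2$ for $|y|\le4/3$, and $\tau\ge\gamma y^2$ on $[0,1]$. The function

$$Z(y)=y\Psi(\tau(y))-(1-y)$$

vanishes at every contact, and $Z(0)=-1$. On the disc $|y|\le4y_j/3$,

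$$|\Psi(\tau(y))|\le\Psi(\tau_j)\,e^{c_+|\tau(y)-\tau_j|}\le y_j^{-1}e^{Cc_+\tau_j}.$$

Jensen's formula for $Z$ on this disc gives

$$j\le C(1+c_+\tau_j).\tag{9}$$

**Step 2: $\sum_j\tau_j\le C$.** If $F$ is bounded and analytic on a simply connected domain $U$ with Green function $\mathcal G_U$, the Poisson–Jensen inequality gives

$$\sum_j\mathcal G_U(\tau_j,x)\le\ln\frac{\sup_U|F|}{|F(x)|}.\tag{10}$$

Near zero, $w$ is a convergent power series in $\sqrt\tau$. It also continues analytically a little beyond $\tau_0$, to negative $\theta$. Fix such a point $x>\tau_0$, at which $w(x)>0$.

Let $U$ be the union of a small half-disc $\{|\tau|<\varepsilon,\ \mathrm{Re}\,\tau>0\}$ and a thin rectangle around $[\varepsilon/2,x]$, chosen so that $w$ is bounded and analytic on $U$. The origin lies on a straight piece of the boundary. By Hopf's lemma, $\mathcal G_U(\tau,x)\ge\gamma\tau$ for $0<\tau\le\tau_0$.

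Write $E(\tau)=\Phi(0)-\Phi(\tau)$, so that

$$F(\tau)=F(0)+w(\tau)-\tfrac12+E(\tau).\tag{11}$$

Evaluating at a contact gives $0\le F(0)\le1/2$. On $U$ we have $|1-e^{-c\tau}|\le\min(2,c|\tau|)\le C(1-e^{-cx})$. Hence $\sup_U|F|\le C(1+E(x))$.

On the other hand, $F(x)\ge E(x)-1/2$ by (11). Also $F(x)\ge F(\tau_0)+w(x)\ge w(x)$, because $\Phi$ decreases. The right side of (10) is therefore bounded by an absolute constant.

**Step 3: $\sum_j\tau_j\le C/c_-$ for large $c_-$.** At a contact, $R=\Psi\ge c_-\Phi\ge c_-w$. Since $\theta>1/4$ and $\Delta\le2$, this gives $y_j\le8/c_-$, and so $\tau_j\le C/c_-^2$. Moreover $\Phi(0)\ge w(\tau_1)\ge1/32$.

Now take $x=1/c_-$, and let $U$ be the right half-disc of radius $2x$. For $c_-$ above an absolute constant, (11) gives

$$F(x)\ge(1-e^{-1})\Phi(0)-C\sqrt x\ge\Phi(0)/2,\qquad \sup_U|F|\le C\Phi(0).$$

All $\tau_j$ are below $x/2$, where scaling gives $\mathcal G_U(\tau,x)\ge\gamma\tau/x$. The claim follows from (10).

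Finally, sum (9) over $j$ and use Steps 2 and 3:

$$\frac{N^2}{2}\le CN+\frac{Cc_+}{\max(1,c_-)}\le CN+CB.$$

Thus $N\le C\sqrt B$. ∎

### 4.3 The lower bound

We prove Theorem 5(b), with constants that may depend on the temperature. Put $t=c_1\tau\in[0,t_{\max}]$. We use only the members $1,4,9,\dots$ of the series, so that $\Phi=\sum_j\nu_je^{-j^2t}$.

**Step 1: weights that make $F$ very flat.** For small $t$ we have $w=\sum_{i\ge0}a_it^{i/2}$, with $a_0=1/2$ and $a_1<0$. Consider the Gaussian average

$$H_tu=(4\pi t)^{-1/2}\int u(x)e^{-x^2/4t}dx.$$

It sends $\cos jx$ to $e^{-j^2t}$, and $|x|^i$ to $\mu_it^{i/2}$, where $\mu_i=2^i\Gamma(\frac{i+1}2)/\sqrt\pi$. The function $u_0=\sum_ia_i|x|^i/\mu_i$ therefore satisfies $|u_0|\le Ce^{Cx^2}$, and $H_tu_0=w$ for small $t$. It is smooth on $x\ge0$, with $u_0'(0^+)<0$.

For large $A$, the function $\varphi=u_0-A\cos x$ has $\varphi''\ge A/2$ on $[0,1]$. Hence $\varphi'$ vanishes at some $\ell\in(0,1/4)$. Keep $\varphi$ on $[0,\ell]$, continue it by the constant $\varphi(\ell)$ up to $\pi$, and extend it evenly with period $2\pi$. As in Pólya's criterion, two integrations by parts give its cosine coefficients:

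$$\varphi_j=\frac{2}{\pi j^2}\int_0^\ell\varphi''(x)(1-\cos jx)\,dx,\qquad j\ge1.$$

For fixed $A$, these lie between $\gamma/j^2$ and $C/j^2$. Let $-p$ be the mean of $\varphi$, and define the weights by

$$u=A\cos x+\varphi+p=\sum_{j\ge1}\nu_j\cos jx.$$

Then $\Phi=H_tu$, and $\zeta=p+u_0-u$ vanishes on $[-\ell,\ell]$. In particular $F(0)=0$ and $p=\Phi(0)-1/2\ge A-1/2>0$.

For small $t$ we have $F=H_t\zeta$. On $[\ell,1]$, $\zeta\ge A(x-\ell)^2/4$. Everywhere $|\zeta|\le CAe^{Cx^2}$, with $C$ independent of $A$. Comparing the contributions of $1/2\le|x|\le3/4$ and $|x|\ge1$ gives

$$F(t)\ge At^{-1/2}\big(\gamma e^{-9/(64t)}-Ce^{-1/(5t)}\big)>0$$

for $0<t\le t_*$, with $t_*$ independent of $A$. For $t_*\le t\le t_{\max}$, (11) gives $F\ge A(1-e^{-t_*})-1/2$, which is positive for large $A$.

Fix such an $A$, and hence the pressure. Then $F\ge0$ throughout. Since $\zeta$ vanishes near the origin, $F(t)\le Ce^{-\gamma/t}$ for small $t$.

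**Step 2: optimal weights use many species.** For integers $q\ge2$ and large $m$, put

$$M=q^2m,\qquad h=(qm)^{-2},\qquad t_i=1/M+ih\quad(0\le i\le2m).$$

The points $t_i$ lie in $[1/M,3/M]$. Discard the weights with $j>M$ and call the result $\Phi_M$. This only raises $F$, and by at most $Ce^{-M}$ at the $t_i$.

Among all nonnegative weights with $j\le M$ and $F\ge0$, a compact set, choose those minimizing $\sum_iF(t_i)$. Call the result $\widehat\Phi$. Both choices have $F\ge0$ and $\sum_iF(t_i)\le Cme^{-\gamma_0M}$ for some $\gamma_0>0$. Hence

$$|\widehat\Phi(t_i)-\Phi_M(t_i)|\le Cme^{-\gamma_0M}.$$

Suppose $\widehat\Phi$ has at most $m$ nonzero weights. Choose a monic polynomial $\Pi$ of degree $m$, with all roots in $[0,1]$, that vanishes at $x_j=e^{-j^2h}$ for each of those $j$. Write $\Pi^2=\sum_i\alpha_ix^i$. Then $\sum_i|\alpha_i|\le4^m$ and $\sum_i\alpha_i\widehat\Phi(t_i)=0$, so

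$$\sum_{j\le M}\nu_je^{-j^2/M}\Pi(x_j)^2=\sum_i\alpha_i\Phi_M(t_i)\le Cm\,4^me^{-\gamma_0q^2m}.\tag{12}$$

Consider $j=ql$ with $m\le l\le2m$. The $m+1$ points $x_j=e^{-l^2/m^2}$ are at least $2e^{-4}/m$ apart. The divided difference of $\Pi$ on these points equals 1. So at one of them

$$|\Pi(x_j)|\ge m!\,(e^{-4}/m)^m\ge e^{-5m}.$$

There $e^{-j^2/M}\ge e^{-4m}$, so the left side of (12) is at least $\gamma(qm)^{-2}e^{-14m}$. Fix $q$ with $\gamma_0q^2\ge16$. Then (12) fails for large $m$. Hence $\widehat\Phi$ has more than $m$ nonzero weights.

**Step 3: many species force many phases.** Apply Lemma 6 to $2\lfloor m/2\rfloor+1$ of these weights, with $\mu$ the counting measure on the $t_i$. It gives more than $m/2$ contacts. The heaviest member used is at most $M^2=q^4m^2$, so we may take $m=\lfloor\sqrt n/q^2\rfloor$. ∎

These phases are all needed. By the bound on zeros in Lemma 6, any $m+1$ or fewer contact compositions are linearly independent. A generic mixture of the contacts therefore has no equilibrium split with $m/2$ phases or fewer.

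## 5 Conclusion

For the SRK and PR equations with the geometric-mean rule, the moment method can be made exact and convex. It then conserves every species and converges globally, with an error bound independent of the number of species.

The same formulation answers the question raised in [2]. The equations of state do not limit the mixture to gas–liquid coexistence, since they allow arbitrarily many stable phases. In a homologous series, the size ratio $B_*$ of (7) separates the ranges with and without a third phase, and the maximum number of phases grows as $\sqrt B$.

Theorems 1 and 3 allow arbitrary attractions $d_k$. The upper bounds in Theorems 4 and 5 assume $d_k\propto b_k$, which is an idealization of real hydrocarbons. Extending them to general $d_k$, and finding the sharp constant in the $\sqrt B$ law, remain open. We have not tested the practical speed of the iteration.
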